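# Optimal Signalisation of a Single Intersection for Arbitrary In-flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an isolated intersection whose streets receive green in cyclic order, with a total clearance time Λ per cycle. No assumption is made on the arrivals. A controller is compared with the best schedule computed from full knowledge of all future cars. For equal saturation flows, we prove that the smallest excess mean delay that can be guaranteed is exactly Λ for deterministic controllers and exactly Λ/2 for randomised ones, however far upstream the detectors are placed. Both values are attained by clearing each queue and then changing the lights, in the second case after one random initial pause. Fixed-time and cut-off queue length schemes have no finite guarantee. We also obtain a lower bound on the delay of every schedule under Poisson in-flow, and the exact competitive ratio for streets with unequal saturation flows.

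## I. Introduction

Vehicular traffic is a standard example of a driven many-particle system, and cellular automata have made it possible to test signal strategies on simple models [1,2]. Fouladvand, Sadjadi and Shaebani [3] used such an automaton to study one crossing of two streets. Among fixed-time control and three adaptive schemes, their simulations favoured ending the green when the red queue reaches a cut-off length. They left open how the outcome depends on the entrance statistics. Their comparison also does not say how far these schemes are from the best possible one.

In queueing theory the intersection is a polling system, and the rule that clears each queue in turn is called exhaustive service [4]. Levy, Sidi and Boxma [5] showed that it minimises the unfinished work among policies that never wait at an empty queue (see also [6]). Waiting can help, however [7–10]. For two Poisson queues, Hofri and Ross [7] proved that an optimal policy is exhaustive and proposed a cut-off rule for the waiting. Lower bounds on the delay are known for stochastic arrivals and policies without foresight [9,11]; the one in [9] also requires that waiting decisions use only the current queue. For arbitrary arrivals, Xu and Gautam [12] obtained competitive ratios for the sum of completion times. These are counted from time zero, so a constant ratio does not bound the delay over a long run. We know of no earlier sharp comparison, in terms of delay, with schedules that may both wait and foresee the arrivals.

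Our objective is to make this comparison, and thereby to find the best worst-case guarantee over all controllers and all in-flows. The upper bound extends the visit-by-visit comparison of [5]. The new ingredient is to shift one schedule by whole cycles, exchanging unused green time for clearance time. The lower bounds use two familiar devices, a long closing stream of jobs [13] and a rent-or-buy choice [14]. The choice has to be repeated many times to reach the sharp constants. All results are proved in a point-queue model, and no simulations are used.

## II. Formulation of the Model

There are $N\ge2$ streets; the crossing of [3] has $N=2$. They receive green in the order $1,2,\dots,N,1,\dots$, starting at time 0. A green of street $i$ is followed by a clearance interval of length $\ell_i>0$, in which no car crosses. We put $\Lambda=\sum_i\ell_i$.

The greens are numbered $n=0,1,\dots$, and their lengths are free and may be zero. If $p_n$ is the total clearance time before green $n$, then $p_{n+N}=p_n+\Lambda$.

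**Inputs.** An input is a finite list of cars. Car $j$ has a street, an arrival time $a_j\ge0$ at the stop line, and a headway $b_j>0$ during which it occupies the crossing. We take $b_j=1$ except in Theorem 1, Eq. (4) and Sec. IV D. A *platoon* is a sequence of cars on one street arriving exactly one headway apart.

**Schedules.** A schedule specifies the greens and disjoint crossing intervals $[\tau_j,\tau_j+b_j)$. Each interval lies in a green of the car's street, and $\tau_j\ge a_j$. Green time may be left unused. The delay of car $j$ is $w_j=\tau_j-a_j$. We write $\bar w$ for the mean delay and $\bar w^*$ for its infimum over all schedules of the input.

Let $W(t)$, $X(t)$ and $J(t)$ be the crossing time, the clearance time and the unused green time in $[0,t]$. The *lost time* is the nondecreasing function

$$I(t)=t-W(t)=X(t)+J(t). \tag{1}$$

The *backlog* $V(t)$ is the total headway of the cars arriving strictly before $t$, minus $W(t)$. A superscript indicates the schedule. For any other schedule $\sigma$ of the same input,

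$$V-V^\sigma=I-I^\sigma,\qquad \int_0^\infty V\,dt=\sum_j b_j\left(w_j+\tfrac12 b_j\right). \tag{2}$$

**Controllers.** A controller has *horizon* $H<\infty$ if its actions up to time $t$ depend only on the cars with $a_j\le t+H$, and possibly on a random seed independent of the input. The horizon models upstream detectors, and we may take it to be an integer. The *regret* of a controller is

$$R=\sup_{\text{inputs}}\left(\mathbb E\,\bar w-\bar w^*\right). \tag{3}$$

## III. Signalisation: Fixed-Time and Cut-off Schemes

We first show that a finite regret is not automatic. Take $N=2$.

**Fixed time.** Let street 1 have green for a time $T_g$ in each cycle of length $T>T_g$, and send it a single platoon at time 0. Then $\bar w^*=0$. Since $W(t)\le T_g(t/T+1)$, the $k$-th car is delayed by at least $(T/T_g-1)k-T$. Hence $R=\infty$.

**Cut-off queue length.** Scheme (1) of [3] ends the green once the red queue exceeds $L_c$. Allow it a minimum green, so that up to $g$ cars cross per green while this condition holds.

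Put $B$ cars on each street at time 0. Both queues exceed $L_c$ during the first $B-L_c-1$ crossings. Each of the last $B$ cars is therefore preceded by at least $(B-L_c-1)/g-1$ clearance intervals, whereas one would suffice. Letting $B\to\infty$ gives $R=\infty$.

Scheme (3) of [3] also requires a red queue of at least $L_c$. For $L_c\ge2$ it never serves a lone car, so again $R=\infty$.

These statements do not contradict the simulations of [3], which use particular random in-flows and no explicit clearance interval.

## IV. Signalisation: Clearing the Green Queue

For $U\in[0,\Lambda)$ we define the following controller, which has horizon zero.

**Clearing rule $C_U$.** Leave the first $U$ units of time unused. From then on, let the cars of the green street cross in order of arrival without pause. End each green as soon as every car that has arrived on that street has crossed.

### A. The guarantee for arbitrary in-flow

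**Theorem 1.** *Take any input, with arbitrary headways, any schedule $\sigma$ and any time $t$. Let $\psi\in[0,\Lambda)$ be congruent to $U-J^\sigma(t)$ modulo $\Lambda$. Then $C=C_U$ satisfies*

$$W^{C}(t+\psi)\ge W^\sigma(t).$$

For $U=J^\sigma(t)=0$ we have $\psi=0$, which is the dominance relation of [5].

*Proof.* Write $U+m\Lambda=J^\sigma(t)+\psi$. The integer $m$ is nonnegative because $U<\Lambda$. Let $d_n$ be the end of green $n$ of $\sigma$, and let $n^*$ be the last green of $\sigma$ that starts by time $t$.

Let $e_n$ be the end of green $n+mN$ of $C$. This green serves the same street as green $n$ of $\sigma$. By time $e_n$, the rule $C$ has served every car of that street with $a_j\le e_n$. Moreover,

$$I^C(e_n)=U+m\Lambda+p_n=p_n+J^\sigma(t)+\psi .$$

**Step 1: $e_n\ge\min(d_n,t)$ for all $n\le n^*$.** Suppose that $n$ is the first index for which this fails, and put $e=e_n$.

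Since $e<d_n$, every car that $\sigma$ starts by time $e$ belongs to a green $n'\le n$. If $n'<n$, the car arrived by $d_{n'}\le e_{n'}$. If $n'=n$, it arrived by $e$. In both cases $C$ has served it by time $e$. Thus $W^\sigma(e)\le W^C(e)$, and

$$p_n+J^\sigma(t)+\psi=I^C(e)\le I^\sigma(e)=X^\sigma(e)+J^\sigma(e)\le p_n+J^\sigma(t).$$

Equality must hold throughout. In particular $X^\sigma(e)=p_n$, so $\sigma$ is in green $n$ at time $e$. Also $W^\sigma(e)=W^C(e)$, so $\sigma$ has completed exactly the same cars as $C$, and its green street is empty.

Since $e<\min(d_n,t)$, the schedule $\sigma$ leaves some green unused just after $e$. This gives $J^\sigma(t)>J^\sigma(e)$, contradicting the equality above.

**Step 2: conclusion.** By Step 1, every car that $\sigma$ starts before $t$ has been served by $C$ by time $e^*=e_{n^*}$. Hence $W^C(e^*)\ge W^\sigma(t)$, which proves the theorem if $e^*\le t+\psi$.

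Otherwise $X^\sigma(t)\ge p_{n^*}$ gives

$$I^C(t+\psi)\le I^C(e^*)\le I^\sigma(t)+\psi .$$

By (1), this is the assertion. ∎

Let $T(y)$ be the first time at which $W$ reaches $y$. Theorem 1 gives $T^C(y)\le T^\sigma(y)+\psi(y)$, with $\psi(y)<\Lambda$. For unit headways this says that **the $k$-th departure under the clearing rule is less than Λ later than under any other schedule, for every $k$.**

The integral of $T(y)$ over $0\le y\le\sum_j b_j$ equals $\sum_j b_j(\tau_j+b_j/2)$. If $U$ is uniform on $[0,\Lambda)$, then so is $\psi(y)$, for any fixed $\sigma$. Integrating over $y$ therefore gives

$$\sum_j b_jw_j^{C}\le\sum_j b_j\,(w_j^\sigma+\Lambda),\qquad 
\mathbb E_U\sum_j b_jw_j^{C}\le\sum_j b_j\left(w_j^\sigma+\tfrac12\Lambda\right). \tag{4}$$

So $C_0$ has regret at most Λ, and $C_U$ with uniform $U$ has regret at most Λ/2.

### B. No controller does better

**Theorem 2.** *For every $N\ge2$ and every finite horizon, each deterministic controller has $R\ge\Lambda$ and each randomised controller has $R\ge\Lambda/2$. The two clearing rules are therefore minimax optimal.*

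The proof rests on the fact that lost time cannot be recovered during a platoon. A controller with a finite horizon also acts in a well-defined way on an input that ends with an endless platoon.

**Lemma.** *Let a controller have regret $R<\infty$. Let the input consist of finitely many cars arriving up to time $s$, together with an endless platoon on street $i$ starting at $s$. Let $\sigma$ be a schedule that shows green to $i$ at time $s$, with no crossing in progress. Then $\mathbb E\,I(t)\le I^\sigma(s)+R$ for all $t$.*

*Proof.* Keep only the first $n$ cars of the platoon, and let $q$ be the number of other cars that $\sigma$ has not served by $s$. Continue $\sigma$ by letting the platoon cross on arrival and serving these $q$ cars afterwards. This shows that $\bar w^*\le q+O(1/n)$.

For integers $1\le j\le n$, the controller's backlog is

$$V(s+j)=q+I(s+j)-I^\sigma(s),$$

which is nondecreasing in $j$. For $j<n$, the integral of $V$ over $[s+j,s+j+1]$ is at least $V(s+j)+\frac12$. By (2), the total delay is thus at least $(n-j)V(s+j)-O(1)$.

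For fixed $j$, the variable $V(s+j)$ does not depend on $n$ once $n>j+H$. Letting $n\to\infty$ gives $\mathbb E\,V(s+j)\le q+R$. This is the assertion for $t=s+j$, and it extends to all $t$ because $I$ is nondecreasing. ∎

*Proof of Theorem 2.* Assume $R<\infty$. Choose positive integers $m$, $B$, $K$ and put $\varepsilon=\Lambda/K$.

**Step 1: the base input.** It has rounds $r=0,\dots,m$. Round $r$ starts at $s_r$, with $s_0=0$, and consists of:

- a platoon of $B+H+1$ cars on street 1, starting at $s_r$;
- a batch of $B$ cars on street 2, all arriving at $u_r=s_r+B+H+1$;
- $K$ cars on street 1, arriving at $t_{r,k}=u_r+k(1+\varepsilon)$ for $0\le k<K$.

We set $s_{r+1}=u_r+\Lambda+B+K$ and call $c_r=s_r+B$ a *checkpoint*.

A reference schedule lets the platoon cross on arrival and ends the green at $u_r$. It serves the batch, returns to street 1, and serves the $K$ cars without pause, which is possible because $k\varepsilon<\Lambda$. It is empty at each $s_r$, and its lost time on $[s_r,u_r]$ is $r\Lambda$.

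**Step 2: in some round the controller wastes almost no green.** Up to $c_r$, the controller cannot distinguish the platoon of round $r$ from an endless one. By (2) and the Lemma,

$$0\le V(s_r)\le V(c_r)=I(c_r)-r\Lambda,\qquad \mathbb E\,V(c_r)\le R. \tag{5}$$

Let $G$ be the event that $V(c_r)<B$ for all $r\le m$. Markov's inequality gives $\mathbb P(G^c)\le(m+1)R/B$.

On $G$, street 1 has a crossing in each interval $(s_r,c_r)$, since $B$ cars arrive there in $[s_r,c_r)$. Likewise street 2 has a crossing in $(u_r,s_{r+1})$ for each $r<m$. Hence $X(c_r)\ge r\Lambda$ on $G$.

Put $J_r=J(c_r)$, evaluated on the base input. By (5), $J_m\le V(c_m)$ on $G$. The $J_r$ are nondecreasing, so some $r<m$ satisfies

$$\mathbb E\big[(J_{r+1}-J_r)\mathbf 1_G\big]\le R/m. \tag{6}$$

We fix this $r$.

**Step 3: changing the future.** For $0\le k<K$, let the input $F_k$ agree with the base input up to $t_{r,k}$ and then continue as an endless platoon on street 1. With the same seed, the controller acts identically on the two inputs up to $t_{r,k}-H$, which is later than $c_r$.

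Let $\sigma$ follow the reference up to $u_r$ and then stay on street 1, letting its cars cross on arrival. Then $I^\sigma(t_{r,k})=r\Lambda+k\varepsilon$. On $F_k$, the Lemma and monotone convergence give

$$\mathbb E\,I(\infty)\le r\Lambda+k\varepsilon+R. \tag{7}$$

By (5), $I(\infty)\ge r\Lambda$ always. We claim that on $G$,

$$I(\infty)\ge r\Lambda+J_r+\Lambda\,\mathbf 1\{(k-H)\varepsilon>J_{r+1}\}. \tag{8}$$

Without the last term, this follows from $X(c_r)\ge r\Lambda$. So suppose $(k-H)\varepsilon>J_{r+1}$, and put $t'=t_{r,k-H}\le t_{r,k}-H$.

If $X(t')=r\Lambda$, then street 1 has had green throughout $[c_r,t']$ and the batch is untouched. Thus $V(t')\ge B=V^\sigma(t')$, and (2) gives $J(t')\ge(k-H)\varepsilon>J_{r+1}$. This is impossible, because $t'\le c_{r+1}$.

Hence $X(t')>r\Lambda$. If street 1 has green at any time from $t'$ on, then $X(\infty)\ge(r+1)\Lambda$. If it does not, only finitely many cars ever cross and $I(\infty)=\infty$. This proves (8).

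Combining (7) and (8), we obtain for every $k$

$$R\ge\mathbb E\Big[\big(J_r+\Lambda\,\mathbf 1\{(k-H)\varepsilon>J_{r+1}\}\big)\mathbf 1_G\Big]-k\varepsilon. \tag{9}$$

**Step 4: randomised controllers.** Average (9) over $k$. The average of $k\varepsilon$ is less than Λ/2, and the indicator equals 1 for at least $K-H-1-J_{r+1}/\varepsilon$ values of $k$. Using (6),

$$R\ge\big(\Lambda-(H+1)\varepsilon\big)\,\mathbb P(G)-\frac Rm-\frac\Lambda2 .$$

Letting $B\to\infty$, and then $K,m\to\infty$, gives $R\ge\Lambda/2$.

**Step 5: deterministic controllers.** Take $B>R$, so that $G$ is certain. If the indicator in (9) equals 1 for some $k<K$, use the least such $k$. It satisfies $k\varepsilon\le J_{r+1}+(H+1)\varepsilon$. Otherwise $J_{r+1}\ge\Lambda-(H+1)\varepsilon$, and we use $k=0$.

In both cases (6) and (9) give

$$R\ge\Lambda-(H+1)\varepsilon-R/m .$$

Letting $K,m\to\infty$ gives $R\ge\Lambda$. ∎

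### C. Poisson in-flow

Let the streets have independent Poisson arrivals with rates $\rho_i$, and let $\rho=\sum_i\rho_i<1$. The clearing rule is then regenerative, so its long-run mean delay does not depend on $U$. By the pseudo-conservation law ([15]; see also Sec. 1.3 of [9]), this delay is

$$w_c=\frac{\rho}{2(1-\rho)}+\frac{\Lambda\,(\rho^2-\sum_i\rho_i^2)}{2\rho(1-\rho)}+\frac\Lambda2. \tag{10}$$

**Theorem 3.** *Almost surely, under every schedule, including those that know all future arrivals, the mean delay $\bar w_n$ of the first $n$ cars satisfies*

$$\liminf_{n\to\infty}\bar w_n\ \ge\ \frac{\rho}{2(1-\rho)}+\frac{\Lambda\,(\rho^2-\sum_i\rho_i^2)}{2\rho(1-\rho)}=w_c-\frac\Lambda2 .$$

*Proof.* Delete all but the first $n$ cars, and let $\bar w_n^U$ be the mean delay of $C_U$ on this input. By (4),

$$\bar w_n\ge\frac1\Lambda\int_0^\Lambda\bar w_n^U\,dU-\frac\Lambda2 .$$

Let $Q^U(t)$ be the number of cars waiting under $C_U$ on the full input. The deletion has no effect before the $n$-th arrival time $a_n$, so $n\,\bar w_n^U\ge\int_0^{a_n}Q^U\,dt$.

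For each $U$, this integral divided by $n$ tends almost surely to $w_c$, by Little's law and $n/a_n\to\rho$. Fubini's theorem and Fatou's lemma complete the proof. ∎

The relative gain available from any combination of waiting, cut-offs and prediction is thus $O(1-\rho)$ near saturation. For example, take two streets with a 2 s headway, 4 s clearances and $\rho_1=\rho_2=0.45$. Formula (10) gives 31 s, and no schedule can achieve less than 27 s.

The constant Λ/2 cannot be reduced uniformly in the load. With foresight, the cars can be served in order of arrival at $\tau_k=\max(a_k,\tau_{k-1}+1+\Lambda)$. The mean delay of this schedule tends to 0 as $\rho\to0$, whereas $w_c\to\Lambda/2$.

### D. Asymmetric streets

At a major-to-minor crossing the saturation flows may differ. Take $N=2$, let the cars of street $i$ have headway $b_i$, and put $\gamma=b_2/b_1>1$. One might expect a better worst-case ratio from interrupting the slow street in favour of the fast one. The next theorem rules this out.

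**Theorem 4.** *The clearing rule satisfies $\bar w\le\gamma(\bar w^*+\Lambda)$ on every input. No controller with finite horizon, randomised or not, satisfies $\mathbb E\,\bar w\le\alpha\bar w^*+D$ on every input with constants $\alpha<\gamma$ and $D<\infty$.*

*Proof.* The first statement follows from (4), since every headway lies in $[b_1,b_2]$. For the second, suppose that such a controller exists, with $\alpha,D>0$.

**Step 1: an endless platoon.** Suppose that some schedule is empty and shows green to street $i$ at time $s$, when an endless platoon starts there. Truncate the platoon to $n$ cars, so that $\bar w^*\to0$. As in the Lemma, $V(s+jb_i)$ is nondecreasing in $j$, and (2) shows that $b_2$ times the total delay is at least $(n-j)\,b_iV(s+jb_i)-O(1)$. Hence

$$\mathbb E\,V(s+jb_i)\le\gamma D. \tag{11}$$

**Step 2: the controller must sometimes interrupt.** Take $i=2$ in Step 1, and add $B$ cars on street 1 at time $s$. Serving them at once delays each platoon car by $Bb_1+\Lambda$.

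Let $\pi$ be the probability that the controller starts no crossing on street 1 from time $s$ on. On that event, the $B$ cars each wait at least $nb_2-O(1)$ in the truncated input. Letting $n\to\infty$ gives

$$\pi Bb_2\le\alpha(Bb_1+\Lambda)+D .$$

Put $\eta=(1-\alpha/\gamma)/4$, and fix $B$ with $(\alpha\Lambda+D)/(Bb_2)\le2\eta$. Then $\pi\le1-2\eta$. So there is an $M$, depending on the earlier input, such that a crossing on street 1 starts in $[s,s+M]$ with probability at least $\eta$.

**Step 3: interruptions accumulate.** Choose integers $m$ and $L$, and build rounds $r=0,\dots,m$. Each round begins with a reference schedule empty and green on street 1, and proceeds as follows.

1. A platoon arrives on street 1. The arrival time of its $(L+1)$-th car is a checkpoint, and the platoon continues for longer than $H$ after it.
2. The reference changes to street 2, where a platoon starts at once, with a checkpoint defined in the same way. At an arrival time $u_r$ of this platoon, more than $H$ after the checkpoint, $B$ cars arrive on street 1. The platoon continues past $u_r+M_r+H$, with $M_r$ given by Step 2, and then for $L$ further cars.
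3. The reference changes to street 1 and serves the $B$ cars.

The reference loses exactly Λ per round. Let $E_r$ be the event that the controller starts a crossing on street 1 in $[u_r,u_r+M_r]$, so that $\mathbb P(E_r)\ge\eta$. Let $G$ be the event that $V<Lb_1$ at all checkpoints. By (11),

$$\mathbb P(G^c)\le(2m+2)\gamma D/(Lb_1).$$

On $G$, each platoon has a crossing before its checkpoint. For $r<m$, one of the last $L$ cars on street 2 also starts crossing before round $r+1$ begins, because the backlog then is at most that at the next checkpoint. The controller therefore makes at least one cycle in each round $r<m$, and at least two if $E_r$ occurs.

At the first checkpoint of round $m$, Eq. (2) now gives $V\ge\Lambda\sum_{r<m}\mathbf 1_{E_r}$ on $G$. By (11),

$$\gamma D\ge m\Lambda\,\big(\eta-\mathbb P(G^c)\big).$$

This fails if we choose first $m$ and then $L$ large. ∎

### E. Free order of the greens

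For two streets the cyclic order is no restriction. For more streets it is essential to the existence of a finite guarantee.

**Proposition 5.** *Suppose that three streets may be served in any order, each change taking a time $\ell>0$. Then every controller with finite horizon has infinite regret.*

*Proof.* Suppose $R<\infty$. The Lemma does not use the cyclic order. We build rounds $r=0,\dots,m$ with a parameter $B>H$.

Round $r$ begins at $s_r$ with a platoon of $B+H+1$ cars on the street where an empty reference schedule has green. Its checkpoint is $c_r=s_r+B$. When the platoon has crossed, $2B$ cars arrive on each of the other two streets. The reference serves the two batches in an order set by a fair coin, losing $2\ell$. The next round begins at once on the street served last.

As in (5), $V(s_r)\le V(c_r)$ and $\mathbb E\,V(c_r)\le R$. The event $G$ that $V(c_r)<B$ for all $r$ has $\mathbb P(G^c)\le(m+1)R/B$.

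On $G$, each platoon has a crossing before its checkpoint. The controller also serves more than $B$ cars of each batch before $s_{r+1}$. It thus starts its first batch before $s_{r+1}-2B$, when the outcome of the coin is still beyond its horizon.

With probability at least $1/2$, either no batch is started by that time or the first one started is on the street of the next platoon. On $G$, this forces three changes instead of two. Hence

$$R\ge\mathbb E\,V(c_m)\ge m\ell\left(\tfrac12-\mathbb P(G^c)\right),$$

which fails if we choose first $m$ and then $B$ large. ∎

## V. Summary and Concluding Remarks

We have determined the best delay guarantee at an isolated intersection over all controllers and all in-flows. For equal saturation flows, the unavoidable excess over the schedule with full foresight is one cycle's clearance time per car. It falls to half that time if one random number may be drawn. Clearing the green queue attains both values using only stop-line detection, and no finite detection range improves on them. The cut-off queue length scheme favoured in [3] has no such guarantee. For two streets with unequal saturation flows, clearing attains the best possible ratio, which is the ratio of the headways.

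The model has fixed clearance times and no minimum or maximum green. We make no claim for the stochastic automaton of [3], in which the discharge of a queue is random. Theorem 3 locates the Poisson optimum within Λ/2 but does not identify it. In light traffic that margin is comparable with the delay itself, so waiting rules such as those of [7–10] remain useful there.
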